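\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}[Lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{Theorem}[Lemma]{Theorem}
\newtheorem{Definition}[Lemma]{Definition}
\newtheorem{Fact}[Lemma]{Fact}
\newtheorem{Remark}[Lemma]{Remark}
\newtheorem{Corollary}[Lemma]{Corollary}
\newtheorem{Example}[Lemma]{Example}
\newtheorem{Question}{Question}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\h}{\mathfrak h}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\rk}{\operatorname{rank}}
\newcommand{\gr}{\operatorname{gr}}

\title{Multiplicity bounds for degenerate principal series from orbits on real flag varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $Q$ be a parabolic subgroup and $H$ a closed subgroup of a real reductive Lie group $G$. T.~Tauchi proved that the representations induced from $Q$ have uniformly bounded multiplicities on $G/H$ when $H_\C$ has finitely many orbits on $G_\C/Q_\C$. We assume only that $H$ has finitely many orbits on $G/Q$, and attach to each of them a local ring. Let $e$ be the largest Krull dimension of these rings. If $e=0$, we obtain the uniform bound, with the sum of their lengths as the constant. If $H$ is reductive, we show that the multiplicities are always finite and grow at most polynomially, with exponent $e$. Examples show that the constant and the exponent are attained. We deduce a necessary and sufficient condition for finite multiplicities in the restriction of degenerate principal series. We also show that uniform boundedness does not imply finiteness of the number of real orbits.
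\end{abstract}

\noindent{\bf Keywords}: degenerate principal series, multiplicity, invariant distribution, moment map, branching law.\\
{\bf MSC2020}: primary 22E46; secondary 22E45, 35A27.

\section{Introduction}
Let $G$ be a real reductive Lie group, $H$ a closed subgroup and $Q$ a parabolic subgroup. For irreducible finite-dimensional representations $\eta$ of $Q$ and $\tau$ of $H$, put
\[
I(\eta):=C^\infty(G/Q,\eta),\qquad m(\eta,\tau):=\dim\Hom_G\bigl(I(\eta),C^\infty(G/H,\tau)\bigr).
\]
This article estimates $m(\eta,\tau)$ in terms of the orbits of $H$ on the \emph{real} flag variety $G/Q$. The next two subsections review what is known, and Section \ref{main} states the results.

\subsection{Finite Multiplicities}
Irreducible representations of $G$ are taken to be smooth, admissible and of moderate growth. One of them belongs to the \emph{$Q$-series} if it is a subquotient of some $I(\eta)$. For a minimal parabolic subgroup $P$ the $Q$-series contains all of them, and real orbits decide finiteness.

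\begin{Fact}[\cite{KO,Bien,KrS}]\label{KO}
For algebraic $G$ and $H$ the following are equivalent: (i) every irreducible representation has finite multiplicity in every $C^\infty(G/H,\tau)$; (ii) $P$ has an open orbit on $G/H$; (iii) $\#(H\backslash G/P)<\infty$.
\end{Fact}

For general $Q$ there are two results of Tauchi.

\begin{Fact}[\cite{T1,T2}]\label{T12}
\begin{enumerate}[(1)]
\item There are triples with $\#(H\backslash G/Q)<\infty$ for which some $m(\eta,\tau)$ is infinite.
\item If $H$ is algebraic and all $m(\eta,\tau)$ are finite, then $H$ has finitely many orientable orbits on $G/Q$.
\end{enumerate}
\end{Fact}

Aizenbud and Gourevitch \cite{AG} proved finite multiplicities for the whole $Q$-series when $\#(H_\C\backslash G_\C/Q_\C)<\infty$, and asked for a necessary and sufficient condition. The subgroups in Fact \ref{T12}\,(1) are not reductive, which leaves open the case that occurs in branching problems.

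\begin{Question}\label{Q1}
If $H$ is reductive, does $\#(H\backslash G/Q)<\infty$ imply finite multiplicities?
\end{Question}

\subsection{Uniform Bounds}
The theorem that we improve is the following.

\begin{Fact}[\cite{T3}]\label{T3}
If $H_\C$ has finitely many connected components and finitely many orbits on $G_\C/Q_\C$, then there is a constant $C$ such that
\begin{equation}\label{U}
m(\eta,\tau)\le C\dim\eta\,\dim\tau\quad\text{for all }\eta,\tau.
\end{equation}
\end{Fact}

Kobayashi \cite{Ko22} replaced $\dim\eta$ by a smaller quantity when the orbits on a larger complex flag variety are finite in number. For reductive subgroups, Kitagawa \cite{Ki} characterized bounded multiplicities by coisotropy of complex associated varieties. Like that of \cite{AG}, these hypotheses depend only on complexified data.

\begin{Question}\label{Q2}
Is finiteness of the complex orbits, or of the real orbits, necessary for \eqref{U}? What bound holds when only the real orbits are finite in number?
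\end{Question}

\subsection{Main Theorems}\label{main}
Let a Lie group $H$ act analytically on a real analytic manifold $M$. For $Y\in\h$ let $\sigma_Y$ be the symbol of the vector field of $Y$, a function on $T^*M$.

\begin{Definition}
Let $O$ be a locally closed orbit and $x\in O$. Let $\mathcal S$ be the ring of germs at $x$ of complex-valued analytic functions on $T^*M$ that are polynomial along the fibres. Let $\mathcal I\subset\mathcal S$ be the ideal generated by the $\sigma_Y$, and $\mathcal P\supset\mathcal I$ the prime ideal of the conormal bundle $T^*_OM$. Put $R_O:=(\mathcal S/\mathcal I)_{\mathcal P}$, with maximal ideal $\mathfrak m$, and
\[
e_O:=\dim R_O,\qquad \ell_O:=\operatorname{length}R_O,\qquad h_O(k):=\operatorname{length}R_O/\mathfrak m^{k+1}.
\]
\end{Definition}

These numbers do not depend on $x$. We have $h_O(k)\le C(k+1)^{e_O}$, and $h_O(k)\le\ell_O<\infty$ if $e_O=0$. Geometrically, $R_O$ is the local ring of the zero fibre of the complexified moment map along the complexified conormal bundle. Thus $e_O=0$ means that this bundle is a component of the zero fibre.

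We call $H\subset G$ \emph{reductive} if $H$ and $G$ are open subgroups of the groups of real points of reductive algebraic groups $\mathbf H\subset\mathbf G$, with $\mathbf G$ connected. In that case we may assume that both are matrix groups stable under transposition \cite{Mo}. Let $K$ be the group of orthogonal matrices in $G$, and put
\[
|\eta|:=\inf\ \max_{Y\in\mathfrak q,\ \|Y\|=1}\|d\eta(Y)+d\eta(Y)^*\|,
\]
the infimum being over $(K\cap Q)$-invariant inner products. Define $|\tau|$ in the same way. This size vanishes for unitary representations. For a character it is twice the norm of the real part of the differential.

\begin{Theorem}\label{A}
Suppose $\#(H\backslash G/Q)<\infty$, and put $e:=\max_Oe_O$, where $O$ runs over the $H$-orbits on $G/Q$.
\begin{enumerate}[(1)]
\item If $e=0$, then for all $\eta$ and $\tau$,
\[
m(\eta,\tau)\le\Bigl(\sum_O\ell_O\Bigr)\dim\eta\,\dim\tau .
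\]
\item If $H$ is reductive, then there is a constant $C$ such that for all $\eta$ and $\tau$,
\[
m(\eta,\tau)\le C\,(1+|\eta|+|\tau|)^{e}\,\dim\eta\,\dim\tau .
\]
Moreover $\dim\Hom_G(\pi,C^\infty(G/H,\tau))<\infty$ for every $\pi$ in the $Q$-series.
\end{enumerate}
\end{Theorem}

The hypothesis of Fact \ref{T3} implies that of (1) by Lemma \ref{geom}, and is strictly stronger by Example \ref{quat}. Part (2) answers Question \ref{Q1} affirmatively. It also gives \eqref{U}, with no condition on $e$, on any set where $|\eta|$ and $|\tau|$ are bounded. Both parts rest on the following estimate for a single orbit.

\begin{Theorem}\label{B}
Let a Lie group $H$ act analytically on a real analytic manifold, let $O$ be a closed orbit, and let $\mathcal V$ be an analytic equivariant vector bundle. The $H$-invariant generalized sections of $\mathcal V$ that are supported on $O$ and have transversal order at most $k$ form a space of dimension at most $h_O(k)\rk\mathcal V$.
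\end{Theorem}

For restrictions we obtain an exact criterion. When $Q$ is minimal, the equivalence of (a) and (b) below is \cite[Thm.~C]{KO}. The implication (b)$\Rightarrow$(a) is due to Kobayashi \cite[Cor.~6.8]{Ko14}.

\begin{Corollary}\label{C}
Let $G'\subset G$ be the groups of real points of connected reductive groups $\mathbf G'\subset\mathbf G$, and let $P'$ be a minimal parabolic subgroup of $G'$. The following are equivalent.
\begin{enumerate}[(a)]
\item $P'$ has an open orbit on $G/Q$.
\item $\dim\Hom_{G'}(\pi,\pi')<\infty$ for all $\pi$ in the $Q$-series and all irreducible representations $\pi'$ of $G'$.
\item There are $C$ and $e$ such that for all $\eta$ and $\eta'$,
\[
\dim\Hom_{G'}\bigl(I(\eta),C^\infty(G'/P',\eta')\bigr)\le C(1+|\eta|+|\eta'|)^e\dim\eta\,\dim\eta'.
\]
\end{enumerate}
\end{Corollary}

Examples \ref{conf} and \ref{sl2} give equality in Theorem \ref{B} and in Theorem \ref{A}\,(1). The next theorem shows that the exponent in Theorem \ref{A}\,(2) is attained, and that finiteness of the real orbits is neither sufficient nor necessary for \eqref{U}.

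\begin{Theorem}\label{D}
\begin{enumerate}[(1)]
\item For each $e\ge1$ there is a triple with $H$ reductive, $\#(H\backslash G/Q)<\infty$ and $\max_Oe_O=e$, together with characters $\eta_k$ such that $|\eta_k|=O(k)$ and $m(\eta_k,\mathbf 1)\ge(2k+1)^e$.
\item There is a closed subgroup $H\subset SL(13,\R)$, open in an algebraic subgroup, which has infinitely many orbits on $G/Q=\R\mathbb P^{12}$ and satisfies $m(\eta,\tau)\le5\dim\eta\dim\tau$ for all $\eta$ and $\tau$.
\end{enumerate}
\end{Theorem}

\begin{Remark}
By (2), the word ``orientable'' cannot be removed from Fact \ref{T12}\,(2). We do not know whether it can be removed for all reductive $H$. We also do not know whether \eqref{U} forces $e=0$ when the real orbits are finite in number.
\end{Remark}

\begin{Remark}
Bounding a graded $\mathcal D$-module by copies of $\mathcal S/\mathcal I$ is the method of \cite{T3}; see also \cite{LW}. We localize that bound at one conormal bundle and truncate it, so that holonomicity is no longer needed. The filtration by transversal order goes back to Bruhat \cite{Br}, and its growth was studied in \cite{AG17}. Our bound on the order is a positive commutator argument modelled on the radial estimates of scattering theory; see \cite[Appx.~E]{DZ}.
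\end{Remark}

Section \ref{prelim} collects preliminaries. Section \ref{dimension} proves Theorem \ref{B}, and Section \ref{order} bounds the order of invariant distributions. Theorem \ref{A} and Corollary \ref{C} are proved in Section \ref{proofA}. Section \ref{examples} contains the examples and the proof of Theorem \ref{D}.

\section{Preliminaries}\label{prelim}
Put $M:=G/Q$, $n:=\dim M$ and $X:=G_\C/Q_\C$. Frobenius reciprocity identifies $\Hom_G(\pi,C^\infty(G/H,\tau))$ with $\Hom_H(\pi,\tau)$. In particular, $m(\eta,\tau)$ is the dimension of the space of $H$-invariant generalized sections of an analytic equivariant bundle $\mathcal V_{\eta,\tau}$ on $M$ of rank $\dim\eta\dim\tau$.

\subsection{Orbits and conormal bundles}
If $H$ has finitely many orbits on a locally compact space, one of them is open by Baire's theorem. So if $H\backslash M$ is finite, we can number the orbits in such a way that
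\begin{equation}\label{Uj}
U_j:=O_1\cup\dots\cup O_j\quad\text{is open for every }j.
\end{equation}
Each $O_j$ is then a closed analytic submanifold of $U_j$.

Let $\Sigma\subset T^*X$ be the common zero set of the $\sigma_Y$, $Y\in\h$. Its real locus $\Sigma\cap T^*M$ is the union of the conormal bundles of the $H$-orbits.

\begin{Lemma}\label{geom}
Let $O\subset M$ be a locally closed orbit.
\begin{enumerate}[(1)]
\item $e_O\le\dim\Sigma-n$.
\item If $H$ has an open orbit on $T^*_OM$, then $e_O=0$ and $\ell_O=1$.
\item Under the hypothesis of Fact \ref{T3}, $H\backslash M$ is finite and all $e_O$ vanish.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) Localize $\mathcal S/\mathcal I$ at the point $(x,0)$. This ring has the same completion as the local ring of $\Sigma$ there, and its quotient by $\mathcal P$ has dimension $n$. Hence $e_O+n\le\dim\Sigma$.

(2) At a point of the open orbit the differentials $d\sigma_Y$ span a space of dimension $n$, which is the codimension of $T_O^*M$. So $\mathcal I$ generates $\mathcal P/\mathcal P^2$ generically, and $R_O$ is a field by Nakayama's lemma.

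(3) Here $\Sigma$ is a finite union of conormal bundles, so $\dim\Sigma=n$. By (1) it remains to show that $H\backslash M$ is finite. The set $M_d$ of points with a $d$-dimensional orbit is semialgebraic. Over it, $\Sigma\cap T^*M$ is a vector bundle of rank $n-d$, so $\dim M_d\le d$. Stratify $M_d$ by finitely many connected manifolds. Every orbit in $M_d$ meets a $d$-dimensional stratum. The orbits cut such a stratum into open sets, so it lies in a single orbit.
\end{proof}

\subsection{Differential and pseudodifferential operators}
Let $\mathcal D$ be the ring of germs at $x$ of analytic differential operators, filtered by the order subspaces $\mathcal D_j$. Then $\gr\mathcal D=\mathcal S$.

\begin{Fact}[{\cite[Appx.~D.3]{HTT}}]\label{good}
Let $\mathcal N$ be a finitely generated $\mathcal D$-module. The support of $\gr\mathcal N$, and its length at each minimal prime of the support, are the same for all good filtrations.
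\end{Fact}

We use classical pseudodifferential operators on Hermitian bundles over the compact manifold $M$; see \cite{Sh,Ta}. The facts needed are these.

\begin{Fact}\label{psi}
\begin{enumerate}[(1)]
\item Real powers of a positive elliptic differential operator are classical pseudodifferential operators.
\item If $A$ and $B$ have orders $a$ and $b$, and $A$ has scalar principal symbol, then $[A,B]$ has order $a+b-1$. If both principal symbols are scalar, that of $[A,B]$ is $-i$ times their Poisson bracket.
\item (G\aa rding) If $A$ has order $0$ and scalar principal symbol with real part $>c$, then $\operatorname{Re}\langle Av,v\rangle\ge c\|v\|^2-C\|v\|_{-1/2}^2$. Consequently, if the symbol has modulus $<c$, then $\|Av\|\le c\|v\|+C\|v\|_{-1/2}$.
\end{enumerate}
\end{Fact}

\section{Upper bound of the dimensions of the spaces of invariant distributions}\label{dimension}
Fix $x\in O$ and analytic coordinates $(y,z)$ centred at $x$ with $O=\{z=0\}$. Let $(\xi',\xi'')$ be the dual coordinates, so that $\mathcal P=(z,\xi')$. Put
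\[
\mathcal B:=\bigoplus_\alpha\C\{y\}\,\partial_z^\alpha\delta(z).
\]
Applying the $z_i$ and then the $\partial_{y_i}$, we can turn any nonzero element of $\mathcal B$ into a unit times $\delta(z)$. So $\mathcal B$ is a simple $\mathcal D$-module. Only the constant multiples of $\delta(z)$ are killed by all $z_i$ and $\partial_{y_i}$, so $\operatorname{End}_{\mathcal D}\mathcal B=\C$. The filtration $\mathcal D_j\delta(z)$ gives $\gr\mathcal B=\mathcal S/\mathcal P$.

\begin{proof}[Proof of Theorem \ref{B}]
Put $r:=\rk\mathcal V$ and trivialize $\mathcal V$ near $x$. Each $Y\in\h$ acts as its vector field $Y_M$ plus an analytic matrix. These vector fields are tangent to $O$ and span $T_xO$. Taking combinations with analytic coefficients, we obtain operators
\begin{equation}\label{tang}
\partial_{y_i}+\sum_jb_{ij}(y,z)\,\partial_{z_j}+C_i(y,z),\qquad b_{ij}(y,0)=0,
\end{equation}
that kill every invariant section. Their symbols lie in $\mathcal I$. Hence $\mathcal P=\mathcal I+(z)$, and
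\begin{equation}\label{power}
\mathcal P^{k+1}\subset\mathcal I+(z)^{k+1}.
\end{equation}

Let $u=\sum_{|\alpha|\le k}u_\alpha(y)\partial_z^\alpha\delta(z)$ be an invariant section as in the theorem. By \eqref{tang}, the vector $U=(u_\alpha)$ satisfies a system $\partial_{y_i}U=E_i(y)U$ with analytic matrices $E_i$. So $U$ is analytic, and the $r$ components of the germ of $u$ lie in $\mathcal B$. This germ determines $u$, because the support of $u$ is $H$-stable.

Take linearly independent such sections $u^1,\dots,u^N$, and put
\[
w_a:=(u^1_a,\dots,u^N_a)\in\mathcal B^N\qquad(1\le a\le r).
\]
These elements generate $\mathcal B^N$. Otherwise, since $\mathcal B^N$ is semisimple, they would be killed by a nonzero homomorphism $\mathcal B^N\to\mathcal B$. That homomorphism is a row of constants, and would give a linear relation among the $u^i$.

Therefore $F_j:=\sum_a\mathcal D_jw_a$ is a good filtration of $\mathcal B^N$. Invariance gives $Y_Mw_a\in F_0$, so $\mathcal I$ kills $\gr_F\mathcal B^N$. The bound on the transversal order gives $z^\alpha w_a=0$ for $|\alpha|=k+1$. By \eqref{power} we obtain a surjection
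\[
\bigl(\mathcal S/(\mathcal I+\mathcal P^{k+1})\bigr)^r\longrightarrow\gr_F\mathcal B^N.
\]
After localization at $\mathcal P$, the left side has length $r\,h_O(k)$, and the right side has length $N$ by Fact \ref{good}. Thus $N\le r\,h_O(k)$.
\end{proof}

\section{Upper bound of the orders of invariant distributions}\label{order}
In this section $H$ is reductive and $H\backslash M$ is finite. Constants $c,c_i,\kappa$ depend only on $(G,H,Q)$. Constants $C$ may also depend on $\eta$, $\tau$ and $s$.

\begin{Proposition}\label{ord}
There is a constant $c_0$ with the following property. Let $V\subset I(\eta)$ be a closed $G$-stable subspace. Then $\Hom_H(V,\tau)$ is finite-dimensional, and its elements are continuous for the Sobolev norm of order $s_0:=c_0(1+|\eta|+|\tau|)$.
\end{Proposition}

We first prove a geometric lemma, and then an a priori estimate. Identify $\mathfrak g^*$ with $\mathfrak g$ by the trace form, and let $\nu\colon T^*M\to\mathfrak g$ be the moment map of $G$. Let $|\xi|$ be the norm of the $\mathfrak k$-component of $\nu(\xi)$. Since $\nu(\xi)$ is nilpotent, $\operatorname{tr}\nu(\xi)^2=0$, and therefore $|\xi|^2=\frac12\|\nu(\xi)\|^2$.

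\begin{Lemma}\label{bracket}
The functions $\sigma_Y$ and $\{\sigma_Y,|\xi|\}$, $Y\in\h$, have no common zero in $T^*M$ outside the zero section.
\end{Lemma}

\begin{proof}
Let $p$ be a common zero and put $v:=\nu(p)\neq0$. The Hamilton flow of $\sigma_Y$ is the action of $\exp tY$, so $\langle[Y,v],v\rangle=0$ for all $Y\in\h$. As $v$ is real, it is a critical point of the Hermitian norm on its orbit under $\mathbf H^0(\C)$. By the Kempf--Ness theorem \cite{KN} this orbit is closed. Hence there is a real $\h$-invariant homogeneous polynomial $F$ of positive degree with $F(v)\ne0$.

Put $f:=F\circ\nu$, and let $(x(t),\xi(t))$ be the Hamilton trajectory of $f$ through $p$. The functions $f$ and $\sigma_Y$ are constant on it. So $\xi(t)$ is conormal to the orbit of $x(t)$, while Euler's identity gives
\[
\langle\xi(t),\dot x(t)\rangle=(\deg F)\,f(p)\ne0 .
\]
Let $O_j$ be the first orbit in \eqref{Uj} that the curve $x(t)$ meets. Since $U_j$ is open, the curve stays in $O_j$ on an open interval. There $\dot x(t)$ is tangent to $O_j$, a contradiction.
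\end{proof}

We work with the bundle whose smooth sections are $I(\eta)\otimes\tau^\vee$. Choose inner products that attain $|\eta|$ and $|\tau|$ up to an error $1$, and a $K$-invariant measure on $M$. Let $K$ act on the first factor, let $\Omega\ge0$ be its Casimir operator, and put $\Lambda:=(1+\Omega)^{1/2}$. Then $\Lambda$ has scalar principal symbol $|\xi|$. Write $\mathcal W^t$ for the Sobolev space with norm $\|v\|_t:=\|\Lambda^tv\|$.

Let $Y_1,\dots,Y_d$ be a basis of $\h$. Write the diagonal action of $Y_j$ as $L_j+B_j$, with $L_j$ formally skew-adjoint and $B_j$ self-adjoint. Then $L_j$ has principal symbol $\pm i\sigma_{Y_j}$, and $B_j$ is a bundle endomorphism. In the compact picture $B_j$ is the sum of three terms: half a divergence, the Hermitian part of $d\tau^\vee(Y_j)$, and the Hermitian part of $d\eta$ at the $\mathfrak q$-component of $\operatorname{Ad}(k^{-1})Y_j$. Hence
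\begin{equation}\label{beta}
\|B_j\|\le\beta:=c_1(1+|\eta|+|\tau|).
\end{equation}
Put $A_j:=\frac12(\Lambda^{-1}[L_j,\Lambda]+[L_j,\Lambda]\Lambda^{-1})$. This operator is self-adjoint of order $0$, with principal symbol $\pm\{\sigma_{Y_j},\log|\xi|\}$. By Fact \ref{psi},
\begin{equation}\label{conj}
\Lambda^{-s}L_j\Lambda^s-L_j-sA_j\quad\text{and}\quad\Lambda^{-s}B_j\Lambda^s-B_j\quad\text{have order }-1.
\end{equation}

\begin{Lemma}\label{apriori}
There are $\kappa,c_2>0$ such that, for $s\ge c_2$ and every $v\in\mathcal W^{1/2}$ with all $L_jv\in L^2$,
\[
\kappa s^2\|v\|^2\le\sum_j\|(L_j+sA_j)v\|^2+C\|v\|_{-1/2}^2 .
\]
\end{Lemma}

\begin{proof}
The identity $2\operatorname{Re}\langle L_jv,A_jv\rangle=\langle[A_j,L_j]v,v\rangle$ extends from smooth $v$ to $\mathcal W^{1/2}$ by continuity. Thus
\[
\|(L_j+sA_j)v\|^2=\|L_jv\|^2+s^2\|A_jv\|^2+s\langle[A_j,L_j]v,v\rangle .
\]
The commutator has order $0$, and its principal symbol is scalar and independent of $\eta$ and $\tau$. So the last term is at least $-cs\|v\|^2-C\|v\|_{-1/2}^2$. The inequality $s^2\Lambda^{-2}\le1+s^4\Lambda^{-4}$ gives
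\[
\|L_jv\|^2\ge s^2\|\Lambda^{-1}L_jv\|^2-C\|v\|_{-1}^2 .
\]
Finally, by Lemma \ref{bracket}, compactness of the cosphere bundle and G\aa rding's inequality,
\[
\sum_j\bigl(\|\Lambda^{-1}L_jv\|^2+\|A_jv\|^2\bigr)\ge2\kappa\|v\|^2-C\|v\|_{-1/2}^2
\]
for some $\kappa>0$. The lemma follows with $c_2:=dc/\kappa$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{ord}]
Let $\Pi$ be the orthogonal projection onto the $L^2$-closure of $V\otimes\tau^\vee$. It commutes with $K$, hence with $\Lambda$, and so acts on every $\mathcal W^t$. Expansion in $K$-types shows that it maps smooth sections onto $V\otimes\tau^\vee$. The operator $\Theta:=2\Pi-1$ is unitary and commutes with $\Lambda$.

Regard $\phi\in\Hom_H(V,\tau)$ as an invariant functional on $V\otimes\tau^\vee$, and define a generalized section $u=\Pi u$ by $\phi(\Pi f)=\langle f,u\rangle$. Invariance of $\phi$ gives $\Pi(B_j-L_j)u=0$. Stability of $V$ gives $(1-\Pi)(L_j+B_j)u=0$. Together these give
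\begin{equation}\label{eq}
L_ju=\Theta B_ju .
\end{equation}

Let $s\ge s_0$, suppose that $u\in\mathcal W^{-s-1/2}$, and put $w:=\Lambda^{-s}u\in\mathcal W^{-1/2}$. By \eqref{conj} and \eqref{eq},
\[
(L_j+sA_j-\Theta B_j)w=g_j,\qquad\|g_j\|\le C\|w\|_{-1}.
\]
For $\epsilon>0$ put $J:=(1+\epsilon\Lambda)^{-1}$ and $v:=Jw\in\mathcal W^{1/2}$. Both $J$ and $\epsilon J\Lambda$ have norm at most $1$, and $[T,J]=\epsilon J[\Lambda,T]J$ for any operator $T$. For $T=A_j$ or $B_j$ the commutator $[\Lambda,T]$ has order $0$, so $\|[T,J]w\|\le C\|w\|_{-1}$. For $T=L_j$, Fact \ref{psi}\,(3) gives
\[
\|[L_j,J]w\|\le\|\Lambda^{-1}[\Lambda,L_j]v\|\le c\|v\|+C\|w\|_{-1/2}.
\]
With \eqref{beta} we conclude that
\[
\|(L_j+sA_j)v\|\le(\beta+c)\|v\|+C\|w\|_{-1/2},
\]
where $C$ is independent of $\epsilon$ and $u$.

Choose $c_0$ so large that $s_0\ge c_2$ and $\kappa s_0^2\ge4d(\beta+c)^2$ for all $\eta$ and $\tau$. Then Lemma \ref{apriori} yields $\|v\|\le C\|w\|_{-1/2}$. Letting $\epsilon\to0$, we get $u\in\mathcal W^{-s}$ and
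\begin{equation}\label{gain}
\|u\|_{-s}\le C\|u\|_{-s-1/2}.
\end{equation}
Every generalized section lies in some Sobolev space, so finitely many such steps give $u\in\mathcal W^{-s_0}$. By \eqref{gain} with $s=s_0$ and Rellich's theorem, the space of these $u$ has a precompact unit ball. It is therefore finite-dimensional.
\end{proof}

\section{Proof of Theorem \ref{A} and Corollary \ref{C}}\label{proofA}
\begin{proof}[Proof of Theorem \ref{A}]
Suppose that all invariant generalized sections of $\mathcal V_{\eta,\tau}$ in a subspace $\mathcal E$ have order at most $k$. Filter $\mathcal E$ by vanishing on the open sets \eqref{Uj}. The $j$-th quotient embeds in the space of invariant sections on $U_j$ supported on $O_j$. Its elements have transversal order at most $k$ \cite[Thm.~2.3.5]{Ho}. By Theorem \ref{B},
\begin{equation}\label{sum}
\dim\mathcal E\le\sum_Oh_O(k)\,\dim\eta\,\dim\tau .
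\end{equation}

Since $M$ is compact, every finite-dimensional $\mathcal E$ admits such a $k$. If $e=0$, then $h_O(k)\le\ell_O$, which proves (1).

If $H$ is reductive, Proposition \ref{ord} with $V=I(\eta)$ lets us take for $\mathcal E$ the space of all invariant sections, with $k=\lceil s_0\rceil$. The estimate in (2) follows from \eqref{sum} and $h_O(k)\le C(k+1)^e$. A representation $\pi$ in the $Q$-series is a quotient of some $V\subset I(\eta)$. So $\Hom_H(\pi,\tau)\subset\Hom_H(V,\tau)$ is finite-dimensional.
\end{proof}

The corollary requires a real form of Vinberg's argument on subvarieties of spherical varieties; compare \cite{KK}.

\begin{Lemma}\label{sph}
If $P'$ has an open orbit on $G/Q$, then it has finitely many orbits there.
\end{Lemma}

\begin{proof}
Embed $X$ equivariantly in a projective space over $\R$. Let $Z\subset X$ be an irreducible closed $\mathbf G'$-stable subvariety whose real points are Zariski dense. On an affine variety with dense real points, a real rational semi-invariant of $\mathbf P'\times\mathbb G_m$ is a quotient of regular semi-invariants \cite[Sect.~3]{KK}. Apply this to the cone over $Z$. A nonconstant real $\mathbf P'$-invariant rational function on $Z$ would then be a quotient of two independent forms of the same degree and character. By complete reducibility for $\mathbf G'$, both forms lift to semi-invariant forms on $X$ with that character. Their quotient would be a nonconstant invariant on $X$, which the open orbit excludes.

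By Rosenlicht's theorem, $\mathbf P'$ therefore has a dense orbit in $Z$, and so does $\mathbf G'$. The real points of the dense $\mathbf G'$-orbit form finitely many $G'$-orbits. Each of them is Zariski dense in $Z$, so it contains an open $P'$-orbit, and hence only finitely many $P'$-orbits by Fact \ref{KO}. The Zariski closure of the remaining real points of $Z$ is a finite union of smaller subvarieties of the same kind. Induction on $\dim Z$ completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C}]
Consider the triple $(G\times G',\operatorname{diag}G',Q\times P')$. The space $\Hom_{G'}(I(\eta),C^\infty(G'/P',\eta'))$ is the space of invariant functionals on the representation induced from $\eta\otimes\eta''$, where $\eta''$ is $\eta'^\vee$ twisted by the density character \cite[Prop.~3.2]{KS}.

Assume (a). By Lemma \ref{sph} the triple has finitely many real orbits, so Theorem \ref{A}\,(2) gives (c). For (b), write $\pi$ as a quotient of $V\subset I(\eta)$, and embed $\pi'$ in some $C^\infty(G'/P',\eta')$ by Casselman's theorem. Then $\Hom_{G'}(\pi,\pi')$ injects into the space of invariant functionals on $V\widehat\otimes C^\infty(G'/P',\eta'')$. This space is finite-dimensional by Proposition \ref{ord}.

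If (a) fails, Rosenlicht's theorem gives a nonconstant real $G'$-invariant rational function $\varphi$ on $G/Q\times G'/P'$. The functions $g\circ\varphi$ with $g\in C_c(\R)$ span an infinite-dimensional space of invariant functionals on smooth densities. So (c) fails. Since principal series have finite length, (b) fails too.
\end{proof}

\section{Examples and proof of Theorem \ref{D}}\label{examples}
\subsection{Sharpness of the bounds}
\begin{Example}\label{quat}
Let $H=GL(m,\mathbb H)$ act on $M=\mathbb P(\mathbb H^m\oplus\R)=\R\mathbb P^{4m}$. The orbits are the origin, $\mathbb H^m\setminus\{0\}$ and the hyperplane at infinity. For the two closed orbits, the nonzero conormal vectors form a single orbit. By Lemma \ref{geom}\,(2), $m(\eta,\tau)\le3\dim\eta\dim\tau$. The complexification is $GL(2m,\C)$ acting on $\mathbb P(M_{2m,2}(\C)\oplus\C)$. The rank one matrices with a given kernel form an orbit whose closure contains the origin. So every neighbourhood of $M$ in $X$ meets infinitely many complex orbits.
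\end{Example}

\begin{Example}\label{conf}
Let $G=SO_0(n+1,1)$ with $n\ge2$, $M=S^n$, and $H=AN$; its complex orbits were studied in \cite{T4}. Let $O$ be the fixed point, taken as the origin of a chart $\R^n$, and let $E$ be the Euler field. On functions homogeneous of degree $\mu$ on the forward light cone, $\mathfrak a$ acts by multiples of $E-\mu$, and $\mathfrak n$ acts by the operators
\[
N_a=2\langle a,x\rangle(E-\mu)-|x|^2\partial_a\qquad(a\in\R^n).
\]
Hence $\mathcal I_{\mathcal P}=(\langle x,\xi\rangle,|x|^2)$, and $h_O(k)=\binom{k+n-1}{n-1}-\binom{k+n-3}{n-1}$ for $k\ge1$. This is the dimension of the space $\mathcal H_k$ of harmonic polynomials of degree $k$ on $\R^n$.

Take $\mu=k-1$, and put $\lambda_p(f):=(p(\partial)f)(0)$ for $p\in\mathcal H_k$. The Taylor term of degree $k$ of $N_af$ is divisible by $|x|^2$, so $\lambda_p(N_af)=0$. Thus the $\lambda_p$ are $AN$-eigenfunctionals with a common character, which is independent of $k$. This gives equality in Theorem \ref{B} for every $k\ge1$.
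\end{Example}

\begin{Example}\label{sl2}
Let $H\subset SL(2,\R)$ be the unipotent group generated by $x^2\partial_x$ on $\R\mathbb P^1$. Its two orbits have $\ell_O=1$ and $\ell_O=2$. The functionals $f(0)$, $f'(0)$ and the finite part of $\int f(x)x^{-2}dx$ on $C^\infty(\R\mathbb P^1)$ are invariant. So equality holds in Theorem \ref{A}\,(1).
\end{Example}

\begin{proof}[Proof of Theorem \ref{D}\,(1)]
Let $H=Sp(1,1)$ act on $\mathbb H^2=\R^8$, and on the sphere $S^3$ of null quaternionic lines through $SO_0(4,1)$. Embed $H$ diagonally in $G=SL(8,\R)\times H$, and take $M=\R\mathbb P^7\times S^3$. There are three orbits on $\R\mathbb P^7$. The stabilizer of a positive or negative line contains a copy of $Sp(1)$ that is transitive on $S^3$. The stabilizer of a null line $\R v_0$ is $\pm AN$, which has two orbits on $S^3$. So $H$ has four orbits on $M$.

Let $f_1$ be an even function on $\R^8\setminus\{0\}$, homogeneous of degree $t$. Let $f_2$ and $\lambda_p$ be as in Example \ref{conf}, with $n=3$ and $\mu=k-1$. The group $A$ scales $v_0$ nontrivially. So for a suitable $t$, independent of $k$, the function
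\[
h\mapsto f_1(hv_0)\,\lambda_p(h^{-1}f_2)
\]
is a density on the compact space $H/\!\pm\!AN$. Its integral is an invariant functional. It depends injectively on $p$, because $f_1$ is arbitrary on the null cone. This gives characters with $|\eta_k|=O(k)$ and $m(\eta_k,\mathbf 1)\ge\dim\mathcal H_k=2k+1$.

Next, $H_\C=Sp(4,\C)$ acts on $X=\mathbb P(\C^4\otimes\C^2)\times\mathcal L$, where $\mathcal L$ is the Lagrangian Grassmannian. Let $T$ be the diagonal torus of $PGL(2,\C)$. We claim that $H_\C\times T$ has finitely many orbits on $X$. On the rank one locus $\mathbb P^3\times\mathbb P^1\times\mathcal L$ this follows from the Bruhat decomposition. The rank two locus fibres, with fibre $PGL(2,\C)$, over the pairs consisting of a plane $W\subset\C^4$ and a Lagrangian. These pairs form five orbits, two with $W$ nondegenerate and three with $W$ Lagrangian. In each case the stabilizer induces at least a Borel subgroup of $PGL(W)$, and the claim follows.

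One more homogeneous equation therefore cuts the conic variety $\Sigma$ down to dimension $\dim M$. Hence $\dim\Sigma\le\dim M+1$. For the product of $e$ copies of this triple, Lemma \ref{geom}\,(1) gives $\max_Oe_O\le e$, and tensor products give multiplicities at least $(2k+1)^e$. Theorem \ref{A}\,(2) then forces $\max_Oe_O=e$.
\end{proof}

\subsection{Bounded multiplicities with infinitely many real orbits}
\begin{proof}[Proof of Theorem \ref{D}\,(2)]
Let $E=\R^2\otimes\R^3$ and $L=GL(2,\R)\times GL(3,\R)$. Let $\mathfrak u$ be the space of bilinear forms $b$ on $E$ with $b(x,x)=0$ whenever $\rk x=1$. It contains the skew forms and the polarized $2\times2$ minors, and it is stable under $L$ and under transposition. Hence
\[
\{b(x,\cdot):b\in\mathfrak u\}=\begin{cases}x^\perp&\text{if }\rk x=1,\\ E^*&\text{if }\rk x=2.\end{cases}
\]
Let $L$ act naturally on $V=E\oplus E^*\oplus\R$, and let $b\in\mathfrak u$ act by
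\[
(x,y,s)\mapsto(x,\,y+b(x,\cdot),\,s).
\]
Let $H$ be the image of $L\ltimes\mathfrak u$ in $SL(V)$, and let $M=\mathbb P(V)$. We decompose $M$ into the following stable pieces, in this order:
\[
\begin{array}{ll}
O_1:\ \rk x=2,\ s\ne0; & O_2:\ \rk x=2,\ s=0;\\
Z_1:\ \rk x=1; & O_3:\ x=0,\ \rk y=2,\ s\ne0;\\
O_4:\ x=0,\ \rk y=2,\ s=0;\quad & Z_2:\ x=0,\ \rk y=1;\\
O_5:\ x=0,\ y=0. &
\end{array}
\]
The union of each initial segment is open, and the $O_i$ are single orbits. On $Z_1$ the function $\langle y,x\rangle/s^2$ is a nonconstant invariant, so $H\backslash M$ is infinite.

\emph{Each $T^*_{O_i}M$ has an open orbit.} This is clear for $O_1$. Write covectors as $(\xi_x,\xi_y,\xi_s)\in E^*\oplus E\oplus\R$. For $O_2$, normalize $\xi_s=1$; the resulting pairs $(x,y)$ with $\rk x=2$ form one orbit. For $O_3$ normalize $s=1$, and for $O_4$ normalize $\xi_s=1$. In both cases we get the pairs $(y,\xi_x)$ in an open subset of $E^*\oplus E^*$. Here $L$ has an open orbit, by Kronecker's normal form for $2\times3$ pencils. For $O_5$, the form $b$ acts by $\xi_x\mapsto\xi_x-b(\cdot,\xi_y)$, so the covectors with $\rk\xi_y=2$ form an open orbit. By Theorem \ref{B} and Lemma \ref{geom}\,(2), each $O_i$ contributes at most $\dim\eta\dim\tau$ to $m(\eta,\tau)$.

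\emph{The pieces $Z_i$ contribute nothing.} Let $e_a\otimes f_b$ be the standard basis of $E$, and put $x_0=e_1\otimes f_1$ and $y_0=e_1^*\otimes f_1^*$. Put
\[
S_1=\{[x_0:ty_0:s]:t,s\in\R\},\qquad S_2=\{[0:y_0:s]:s\in\R\}.
\]
The maps $H\times S_i\to Z_i$ are surjective submersions. The one-parameter group
\[
\gamma(r)=\bigl(\operatorname{diag}(r,r^{-1}),\operatorname{diag}(r^{-1},r,1)\bigr),\qquad r\in\R^\times,
\]
fixes $x_0$ and $y_0$, hence fixes $S_i$ pointwise. Let $\mathcal N$ be the normal bundle of $Z_i$. Along $S_1$ it is spanned by $e_2\otimes f_2$ and $e_2\otimes f_3$, so $\gamma(r)$ has determinant $r^{-1}$ on it. Along $S_2$ it is spanned by $E$, $e_2^*\otimes f_2^*$ and $e_2^*\otimes f_3^*$, and the determinant is $r$.

Finite-dimensional representations of $SL(m,\R)$ are algebraic. The group $\gamma$ lies in $SL(2,\R)\times SL(3,\R)$. It also lies in a subgroup $SL(12,\R)$ of the stabilizer in $G$ of any given point of $S_i$. So it acts on the fibres of $\mathcal V_{\eta,\tau}$ over $S_i$ through characters $r^j$ with $j\in\mathbb Z$.

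Suppose that a nonzero invariant section, of transversal order exactly $k$, is supported on $Z_i$ in the corresponding open set. Its top coefficient is a nonzero invariant generalized section $w$ of
\[
\mathcal V_{\eta,\tau}|_{Z_i}\otimes\operatorname{Sym}^k\mathcal N\otimes|\det\mathcal N| .
\]
The pull-back of $w$ to $H\times S_i$ has the form $h\cdot w_0$, where $w_0=w|_{S_i}$ is nonzero and fixed by $\gamma$. But the eigenvalues of $\gamma(-2)$ on the fibres over $S_i$ are of the form $(-2)^j2^{\pm1}$, and none of these equals $1$. So $\gamma(-2)-1$ is an invertible bundle map and $w_0=0$, a contradiction.

Filtering by supports, we obtain $m(\eta,\tau)\le5\dim\eta\dim\tau$.
\end{proof}

\end{document}
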